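# Dimension-free sequential Gaussian approximation for norms and smooth functionals of nonstationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial sums of random vectors cannot in general be coupled closely with a Gaussian process once the dimension exceeds $\sqrt n$. We show that their Euclidean norms, and their functionals with three bounded derivatives, can be. One coupling attains the Komlós–Major–Tusnády rate for these functionals up to logarithms, with no dimension factor and no condition on the covariances. For isotropic data it covers dimensions almost of order $n$, which is sharp. The result extends to nonstationary time series, and a bootstrap version attains the minimax rate up to logarithms.

## 1 Introduction

Let $X_1,\dots,X_n$ be centered random vectors in $\mathbb R^d$ and let $S_k=n^{-1/2}\sum_{t\le k}X_t$. For fixed $d$, the central limit theorem describes $S_n$ by a Gaussian limit. When $d$ grows with $n$, one compares $S_n$ instead with a Gaussian vector $\mathcal Y_n$ of the same covariance. We compare results in the *isotropic scaling*, where covariances are comparable to the identity and the Euclidean norm $|X_t|$ is of order $\sqrt d$. Then $|\mathcal Y_n|$ has fluctuations of order one, so useful errors must tend to zero.

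One way to compare $S_n$ and $\mathcal Y_n$ is to couple them. For independent summands with $|X_t|\le B$, the optimal error is $B\sqrt{d/n}$ (Zhai, 2018; Eldan et al., 2020; Fang et al., 2026). In the isotropic scaling this forces $d=o(\sqrt n)$. Liu et al. (2025) come close to this range for the full sum of a time series, and Ruan (2026) studies coordinatewise errors.

The other way is to compare expectations or probabilities, and it reaches much higher dimensions. Lindeberg's bound for $\mathbb Ef(S_n)-\mathbb Ef(\mathcal Y_n)$ is dimension-free when $f$ has three bounded derivatives. Hyperrectangles allow exponentially large $d$ (Chernozhukov et al., 2017, 2026), and centered balls allow $d=o(n)$ (Fang and Koike, 2024). Bücher and Decker (2026) treat simultaneous change-point tests for functional data. Such results describe particular distributions and give no pathwise approximation.

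Sequential statistics call for a strong approximation, that is, a coupling under which

$$\max_{k\le n}|S_k-\mathcal Y_k| \tag{1.1}$$

is small. With $q$ moments and fixed $d$, the optimal rate is $n^{1/q-1/2}$. See Komlós et al. (1975, 1976) and Einmahl (1989) for independent summands, and Berkes et al. (2014) and Li and Wu (2026) for time series. The bounds of Zaitsev (2007) contain high powers of $d$. Mies and Steland (2023) accepted a slower rate in $n$ and reached dimensions near $n^{1/3}$ for independent vectors and $n^{1/4}$ for nonstationary time series. They asked for a result that has both the optimal rate in $n$ and a good dependence on $d$.

In Hilbert space, the rates for (1.1) depend on eigenvalue decay (Götze and Zaitsev, 2012). Fang et al. (2026) obtain $n^{-1/4}\log n$ with a constant given by a fourth moment operator, which in the isotropic scaling again requires $d\ll n^{1/3}$. They also show that no universal rate exists, even for bounded summands.

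The tests of Mies and Steland (2023), like many others, use the partial sums only through their norms. Our first contribution is to show that the obstructions above disappear when one couples the values of such functionals. For example, any independent centered vectors with $|X_t|\le B$, in any dimension, can be coupled with their Gaussian analogues so that

$$\mathbb E\max_{0\le k<l\le n}\Big|\,|S_l-S_k|-|\mathcal Y_l-\mathcal Y_k|\,\Big|\le \frac{CB\log^5n}{\sqrt n}, \tag{1.2}$$

where $C$ is an absolute constant. The two paths are almost isometric, although they may be far apart. We also show that Lindeberg's bound holds pathwise up to logarithms, under a coupling that does not depend on the test function.

Our second contribution extends these results to nonstationary time series under the physical dependence condition of Mies and Steland (2023). The third is a bootstrap for the joint law of the norms, with a dimension-free rate that is minimax optimal up to logarithms. Neither requires regularity in time. We do not claim a new bound for (1.1), and the powers of the logarithm are not optimized.

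Section 2 treats independent vectors, Section 3 time series, and Section 4 the bootstrap. The proofs are in Section 5.

**Notation:** We assume $n\ge3$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\preceq$ the positive semidefinite order. A symmetric matrix $P$ has positive and negative parts $P_+$ and $P_-$. A *contraction* is a matrix of any shape with $\|A\|\le1$. For a random vector, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. For a function $f$, let $c_j(f)=\sup_x\|\nabla^jf(x)\|$, with the operator norm of multilinear forms. Constants $c,C$ may change from line to line and never depend on $n$ or $d$.

## 2 Strong approximation for independent random vectors

We begin with the full sum. In this section and the next, the upper bounds remain valid if $\mathbb R^d$ is replaced by a separable Hilbert space.

**Theorem 2.1.** *Let $X_1,\dots,X_n$ be independent and centered with $|X_t|\le B$, and let $p\ge2\vee\log n$. There is a coupling of $S_n$ with $\mathcal Y_n\sim\mathcal N(0,\operatorname{Cov}S_n)$ such that, for every $f\in C^3$ and every contraction $A$,*

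$$\|f(S_n)-f(\mathcal Y_n)\|_p\le \frac{CBp^4}{\sqrt n}\big(c_1(f)+Bc_2(f)+B^2c_3(f)\big),$$

$$\big\|\,|AS_n|-|A\mathcal Y_n|\,\big\|_p\le\frac{CBp^4}{\sqrt n}.$$

*The constant $C$ is absolute.*

The lattice example of Zhai (2018) shows that this cannot be deduced from a bound on $|S_n-\mathcal Y_n|$, and that two derivatives would not suffice.

**Example 1.** Let $d\le n$ and let $X_t$ be uniform on $\{\pm\sqrt d\,e_j:j\le d\}$. Then $S_n\in w\mathbb Z^d$ with $w=\sqrt{d/n}$. The function $f(x)=wd^{-1/2}\sum_j(1-\cos(2\pi x_j/w))$ satisfies $c_1(f)\le2\pi$, $f(S_n)=0$ and $\mathbb Ef(\mathcal Y_n)\ge d/(2\sqrt n)$. Hence $\mathbb E|S_n-\mathcal Y_n|\ge d/(4\pi\sqrt n)$ under every coupling. For $d=n$ we also have $Bc_2(f)\le4\pi^2$, so the term $c_3(f)$ cannot be dropped.

For the sequential version, call a linear map $a(x)=n^{-1/2}\sum_{t=1}^nA_tx_t$ *admissible* if its matrix weights satisfy

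$$\sum_{t=1}^n\|A_t-A_{t+1}\|\le2,\qquad A_{n+1}=0.$$

Examples are $S_l-S_k$, the CUSUM contrasts $S_k-\frac knS_n$, and their images under any contraction. Coordinate projections are contractions, so maximum norms and maxima of Euclidean norms over groups of coordinates are covered too.

A dyadic decomposition turns the whole path into a single sum. Let $J=1+\lceil\log_2n\rceil$ and let $\Phi(x)=(\sum_{t\in I}x_t)_I$. Here $I$ runs through the intervals $((i-1)2^j,i2^j]\cap[1,n]$ of levels $0\le j<J$. The map $\Phi$ is injective. Each $t$ lies in one interval per level, and each $\{1,\dots,k\}$ is a disjoint union of at most $J$ intervals. Summation by parts therefore gives, for every admissible $a$, a contraction $A_a$ with

$$a(x)=2\sqrt{J/n}\;A_a\Phi(x). \tag{2.1}$$

**Theorem 2.2.** *Let $X_1,\dots,X_n$ be independent and centered with finite moments of order $q\ge2$, and let $L\ge\log n$. They can be coupled with independent $Y_t\sim\mathcal N(0,\operatorname{Cov}X_t)$ such that, for every set $\mathcal A$ of at most $e^L$ admissible maps,*

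$$\Big\|\max_{a\in\mathcal A}\big|\,|a(X)|-|a(Y)|\,\big|\Big\|_q\le \frac{C(q+L)^5}{\sqrt n}\Big(\sum_{t=1}^n\mathbb E|X_t|^q\Big)^{1/q}.$$

*The constant $C$ is absolute.*

The choice $q=L=2\log n$ gives (1.2). In particular, the ranges of the two unnormalized walks are within expected Gromov–Hausdorff distance $CB\log^5n$. Kabluchko and Marynych (2022) describe such ranges in high dimensions at the scale $\sqrt n$.

**Example 2.** Let $Z_t$ be independent observations and let $\varphi$ be the feature map of a bounded kernel with separable feature space. Put $X_t=\varphi(Z_t)-\mathbb E\varphi(Z_t)$. Under the hypothesis of no change, $|S_k-\frac knS_n|$ is the usual kernel change-point process. Theorem 2.2 approximates it uniformly in $k$ at rate $n^{-1/2}\log^5n$, whatever the distribution and the spectrum of the kernel. Categorical data with any number of categories are a special case.

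In the isotropic scaling with $L\asymp\log n$, the error is of order $\sqrt d\,n^{1/q-1/2}\log^5n$. It vanishes for $d=o(n^{1-2/q}/\log^{10}n)$. The large-jump argument of Breiman (1967) shows that both the rate and this range are sharp up to logarithms.

**Proposition 2.3.** *Let $q>2$, $d\ge1$ and $n\ge n_0(q)$. There are iid centered $X_t$ with identity covariance and $\|X_t\|_q\le2\sqrt d$ such that, under every coupling with iid $Y_t\sim\mathcal N(0,I)$, the maximum in (1.2) is at least $\frac12\sqrt d\,n^{1/q-1/2}$ with probability at least $\frac12$.*

The construction starts from a martingale embedding, as in Eldan et al. (2020). It interpolates between $\mathcal Y_n$ and $S_n$ by running the martingale for some time and adding a Gaussian vector for the rest. Consecutive laws differ by a random covariance fluctuation. In directions of large variance we absorb this fluctuation by a small linear deformation, in the spirit of Otto and Villani (2000) and Bonis (2020). In directions of small variance we add and remove noise, which produces forward and backward martingales as in Lyons and Zheng (1988). The resulting path may be long, but any fixed smooth function changes little along it.

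## 3 Strong approximation for dependent random vectors

Let $\epsilon_i$, $i\in\mathbb Z$, be iid uniform on $[0,1]$, and let $X_t=G_t(\epsilon_t,\epsilon_{t-1},\dots)\in L_q$ be centered, for measurable maps $G_t$. Write $X_t^{(j)}$ for the vector obtained by replacing $\epsilon_{t-j}$ with an independent copy. Following Wu (2005) and Mies and Steland (2023), assume that for some $q>2$ and $\beta>1$,

$$\|X_t-X_t^{(j)}\|_q\le\Theta\,(j\vee1)^{-\beta},\qquad t\le n,\ j\ge0. \tag{A.1}$$

In the isotropic scaling, $\Theta\asymp\sqrt d$. Define

$$\chi=\min\Big\{\frac12-\frac1q,\ \frac{\beta-1}{2\beta-1}\Big\}.$$

**Theorem 3.1.** *Assume (A.1) and let $L\ge\log n$. There is a coupling of $(X_t)$ with a centered Gaussian sequence $(Y_t)$ having the same autocovariances such that, for every set $\mathcal A$ of at most $e^L$ admissible maps,*

$$\Big\|\max_{a\in\mathcal A}\big|\,|a(X)|-|a(Y)|\,\big|\Big\|_q\le C\Theta L^6n^{-\chi}. \tag{3.1}$$

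*Moreover, for any functions $f_a\in C^3$ with $c_j(f_a)\le\Theta^{1-j}$, $j=1,2,3$,*

$$\Big\|\max_{a\in\mathcal A}\big|f_a(a(X))-f_a(a(Y))\big|\Big\|_q\le C\Theta L^{10}n^{-\chi}. \tag{3.2}$$

*The constant $C$ depends only on $q$ and $\beta$.*

*Remark 1.* Under the same dependence condition, Mies and Steland (2023) bound (1.1) by $C\Theta\sqrt{\log n}\,(d/n)^{\chi'}$ with an exponent $\chi'<\chi\wedge\frac16$. In (3.1) the factor $d$ is absent and the exponent approaches $\frac12$. In the isotropic scaling, the permitted dimension is $n^{2\chi}$ up to logarithms, and $2\chi\to1$ as $q,\beta\to\infty$.

*Remark 2.* For $\beta\ge(q+2)/4$ we have $\chi=\frac12-\frac1q$, which is optimal by Proposition 2.3. For smaller $\beta$, Li and Wu (2026) obtain a better coupling exponent for stationary series in fixed dimension. We do not know whether their exponent is attainable uniformly in $d$. Theorem 4.2 shows that $\chi$ is optimal for every $\beta$ if the approximating law must be estimated from the data.

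## 4 Feasible Gaussian approximation

Fix a set $\mathcal A$ of at most $e^L$ admissible maps, where $L\ge\log n$, and let $\mu$ be the law of $(|a(X)|)_{a\in\mathcal A}$. We estimate $\mu$ in the Wasserstein distance $W_1$ associated with the maximum norm on $\mathbb R^{\mathcal A}$.

Let $m$ be the smallest power of two with $m\ge n^{1-2\chi}$. Put $M=\lceil n/m\rceil$ and $I_i=((i-1)m,im]\cap[1,n]$. With $\bar X$ the sample mean, define

$$\hat\xi_i=\Phi\big(((X_t-\bar X)1_{\{t\in I_i\}})_{t\le n}\big),\qquad \hat\Sigma=\sum_{|i-j|\le1}\hat\xi_i\hat\xi_j^T.$$

Like the flat-top estimators of Politis and Romano (1995), $\hat\Sigma$ has small bias but may be indefinite. In high dimensions its negative part can have a large trace, so we correct for it. Given the data, draw $Y^*\sim\mathcal N(0,\hat\Sigma_+)$, and let $\hat\mu$ be the conditional law of

$$2\sqrt{J/n}\,\Big(|A_aY^*|^2-\operatorname{tr}(A_a\hat\Sigma_-A_a^T)\Big)_+^{1/2},\qquad a\in\mathcal A.$$

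Since $Y^*$ is a Gaussian linear combination of the $\hat\xi_i$, this is a block multiplier bootstrap; compare Zhou (2013).

We need one more assumption. For some $\kappa\ge2$, all vectors $v_t$, and every partition $\mathcal P$ of $\{1,\dots,n\}$ into intervals,

$$\sum_{I\in\mathcal P}\operatorname{Var}\Big(\sum_{t\in I}v_t^TX_t\Big)\le\kappa\operatorname{Var}\Big(\sum_{t=1}^nv_t^TX_t\Big). \tag{A.2}$$

This excludes cancellation between blocks but imposes no lower bound on eigenvalues. It holds for uncorrelated sequences, and for stationary sequences whose spectral density matrices are comparable across frequencies. It is preserved under arbitrary time-varying linear transformations of the $X_t$.

**Theorem 4.1.** *Assume (A.1) and (A.2). For every $x\ge1$, with probability at least $1-x^{-2}-n^{-1}$,*

$$W_1(\hat\mu,\mu)\le Cx\,\Theta L^6n^{-\chi},\qquad C=C(q,\beta,\kappa).$$

**Theorem 4.2.** *Let $\mathcal A$ consist of all increments $S_l-S_k$. For every $d$ and every estimator $\tilde\mu$, there is a time series satisfying (A.1) and (A.2) for which $W_1(\tilde\mu,\mu)\ge c\,\Theta n^{-\chi}$ with probability at least $\frac18$. Here $c=c(q,\beta)>0$.*

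For testing, let $T_n$ be a function of $(|a(X)|)_{a\in\mathcal A}$ that is 1-Lipschitz in the maximum norm. Examples are $\max_k|S_k|$ for the hypothesis of zero mean and $\max_k|S_k-\frac knS_n|$ for the hypothesis of constant mean. The second statistic and $\hat\mu$ are both unaffected by a constant mean. Let $\hat t_\alpha$ be the upper $\alpha$-quantile of the statistic under $\hat\mu$, for $\alpha\in(0,1)$.

**Proposition 4.3.** *Consider arrays satisfying (A.1) and (A.2) with fixed $q,\beta,\kappa$ and arbitrary $d_n$. If $\nu_n\downarrow0$ and $\tau_n\nu_n\gg\Theta_nL_n^6n^{-\chi}$, then*

$$\limsup_{n\to\infty}P(T_n>\hat t_{\alpha-\nu_n}+\tau_n)\le\alpha.$$

*If also $\sup_xP(|T_n-x|\le\tau_n)\to0$, then $P(T_n>\hat t_\alpha)\to\alpha$.*

In the isotropic scaling, both tests can thus be run with a vanishing offset whenever $d_n=O(n^{2\chi-\varepsilon})$ for some $\varepsilon>0$.

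## 5 Proofs

### 5.1 Preliminaries

Call a finite family $(\zeta_i)$ *locally dependent* if the variables in each residue class of indices modulo 3 are independent. For centered, locally dependent vectors and $p\ge2$, Pinelis (1994, Theorem 4.1) applied to each class gives

$$\Big\|\sum_i\zeta_i\Big\|_p\le C\sqrt p\Big(\sum_i\mathbb E|\zeta_i|^2\Big)^{1/2}+Cp\,\big\|\max_i|\zeta_i|\big\|_p. \tag{5.1}$$

For a standard Gaussian vector $g$ we use the familiar bounds

$$\|Dg\|_p\le\sqrt p\,\|D\|_F,\qquad\|g^TDg-\operatorname{tr}D\|_p\le Cp\|D\|_F. \tag{5.2}$$

**Lemma 5.1 (Truncation).** *Let $\zeta_i$ be centered and locally dependent, let $2\le q\le r$, and suppose $\sum_i\mathbb E|\zeta_i|^r\le\tau^r$. Let $\bar\zeta_i$ be $\zeta_i1_{\{|\zeta_i|\le\tau\}}$ minus its mean. Then $|\bar\zeta_i|\le2\tau$, $\|\bar\zeta_i\|_2\le\|\zeta_i\|_2$, and $\|\sum_i\pm(\zeta_i-\bar\zeta_i)\|_q\le Cq\tau$ for every choice of signs.*

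*Proof.* The first two claims are immediate. For $s\in\{2,q\}$ we have $\sum_i\mathbb E|\zeta_i-\bar\zeta_i|^s\le2^s\tau^{s-r}\sum_i\mathbb E|\zeta_i|^r\le(2\tau)^s$. Apply (5.1). ∎

**Lemma 5.2 (after Rudelson, 1999).** *Let $z_0,\dots,z_M$ be locally dependent with $|z_i|^2\le r$ and $\|\sum_i\mathbb Ez_iz_i^T\|\le s$. For $p\ge2\vee\log M$, the variable $\rho=\|\sum_i(z_iz_i^T-\mathbb Ez_iz_i^T)\|$ satisfies $\|\rho\|_p\le C(\sqrt{prs}+pr)$.*

*Proof.* We may assume independence. Symmetrize and condition on the $z_i$. Their span has dimension at most $M+1$, so the noncommutative Khintchine inequality on this span gives $\|\rho\|_p\le C\sqrt{pr}\,(s+\|\rho\|_p)^{1/2}$. Solve for $\|\rho\|_p$. ∎

**Lemma 5.3.** *Let $N\succeq0$, let $E$ be symmetric, and put $\rho(\lambda)=\|(N+\lambda I)^{-1/2}E(N+\lambda I)^{-1/2}\|$.*

*(a) The symmetric solution $K$ of $K(N+I)+(N+I)K=E$ satisfies*
$$\|K(N+I)^{1/2}\|\le\int_0^\infty\lambda^{-1/2}\rho(1+\lambda)\,d\lambda.$$

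*(b) The matrix $P=N+E$ satisfies*
$$\|P_+^{1/2}-N^{1/2}\|+\|P_-\|^{1/2}\le C\int_0^\infty\lambda^{-1/2}(1\wedge\rho(\lambda))\,d\lambda.$$

*Proof.* (a) With $\tilde N=N+I$ we have $K=\int_0^\infty e^{-\tilde N/\lambda}Ee^{-\tilde N/\lambda}\lambda^{-2}d\lambda$. Insert $(\tilde N+\lambda I)^{\pm1/2}$ on both sides of $E$. Then use $e^{-x/\lambda}(x+\lambda)^{1/2}\le\lambda^{1/2}$ and $e^{-x/\lambda}(x+\lambda)\le\lambda$ for $x\ge0$.

(b) First let $P\succeq0$. Then $\lambda\|(P+\lambda I)^{-1}-(N+\lambda I)^{-1}\|$ is at most $1$. By a Neumann series it is also at most $2\rho(\lambda)$ if $\rho(\lambda)\le\frac12$. Now use $P^{1/2}=\pi^{-1}\int_0^\infty\lambda^{-1/2}(I-\lambda(P+\lambda I)^{-1})\,d\lambda$.

In general, $\rho(\lambda)\ge1$ for $\lambda<\|P_-\|$, so the integral is at least $2\|P_-\|^{1/2}$. Replacing $P$ by $P_+$ increases $\rho(\lambda)$ by at most $\|P_-\|/\lambda$, and hence the integral by at most $4\|P_-\|^{1/2}$. ∎

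**Lemma 5.4.** *Let $g$ be standard Gaussian and let $F$ be a $C^1$ vector field with $|F|\le r$ and $\|\nabla F\|_F\le r$. Then $\|\langle F(g),g\rangle-\operatorname{tr}\nabla F(g)\|_p\le Cpr$.*

*Proof.* We use a change of variables, as in Ramer (1974). Scale so that $r=\frac12$. Then $x\mapsto x+F(x)$ is a diffeomorphism, so

$$\mathbb E\big[\det(I+\nabla F(g))\,e^{-\langle F(g),g\rangle-|F(g)|^2/2}\big]=1.$$

The power series of the logarithm gives $\log\det(I+\nabla F)\ge\operatorname{tr}\nabla F-\frac14$. Hence $\mathbb E\exp(\operatorname{tr}\nabla F(g)-\langle F(g),g\rangle)\le2$. The same holds for $-F$. ∎

**Lemma 5.5 (Bousquet et al., 2020, Theorem 4).** *Let $\phi_1,\dots,\phi_M$ be real functions of independent variables $\zeta_1,\dots,\zeta_M$. Suppose that $|\phi_i|\le r$, that $\mathbb E[\phi_i\mid\zeta_j,j\ne i]=0$, and that changing one $\zeta_j$ with $j\ne i$ changes $\phi_i$ by at most $s$. Then $\|\sum_i\phi_i\|_p\le C(psM\log(2M)+r\sqrt{pM})$ for $p\ge2$.*

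The last lemma passes from squared norms to norms without any nondegeneracy assumption.

**Lemma 5.6.** *Let $Y\sim\mathcal N(0,\Sigma)$, let $A$ be a contraction, and let $p\ge2$ be an integer. There are contractions $A_1,A_2$, depending only on $A,\Sigma,p$, with $\operatorname{rank}A_1\le4p$ and the following property. Put $v=\|A_2Y\|_2$. Suppose a random vector $U$, a deterministic $R\succeq0$ and $\gamma>0$ satisfy*

$$\|A_1(U-Y)\|_p+(\operatorname{tr}A_1RA_1^T)^{1/2}\le\gamma,\qquad\|D\|_{2p}\le\gamma(v+\gamma),$$

*where $D=|A_2U|^2-\operatorname{tr}A_2RA_2^T-|A_2Y|^2$. Then*

$$\big\|(|AU|^2-\operatorname{tr}ARA^T)_+^{1/2}-|AY|\big\|_p\le C\gamma.$$

*Proof.* Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $A\Sigma A^T$, and let $\Pi$ project on the first $k=4p$ eigenvectors (on all of them if there are fewer). Set $A_1=\Pi A$, $A_2=(I-\Pi)A$ and $y=|AY|$.

Suppose $v>0$. Put $\sigma=\sum_j\lambda_j\wedge\lambda_{k+1}\ge v^2$ and $w_j=(\lambda_j\wedge\lambda_{k+1})/\sigma$. Then $y^2\ge v^2\sum_jw_jg_j^2$ with independent standard normal $g_j$. The $w_j$ sum to one and are at most $1/k$, so $w$ is a convex combination of uniform weights on $k$-element sets. By convexity,

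$$\mathbb E(v/y)^{2p}\le\mathbb E(\chi^2_k/k)^{-p}=\prod_{i=1}^p\frac k{k-2i}\le2^p.$$

For real $z$ we have $|z_+^{1/2}-y|\le\psi(|z-y^2|)$, where $\psi(t)=(t/y)\wedge\sqrt t$ is increasing and subadditive. Take $z=|AU|^2-\operatorname{tr}ARA^T$ and $e=|A_1(U-Y)|$. Then $|z-y^2|\le2ey+e^2+\gamma^2+|D|$, so the error is at most $3e+\gamma+\psi(|D|)$. If $v\le\gamma$, use $\psi(|D|)\le|D|^{1/2}$. Otherwise use $\psi(|D|)\le(v/y)\,|D|/v$ and Hölder's inequality. ∎

### 5.2 Construction of the coupling

**Proposition 5.7.** *Let $\eta_0,\dots,\eta_M$ be independent with values in Polish spaces. For $1\le i\le M$, let $\xi_i$ be a centered function of $(\eta_{i-1},\eta_i)$ with $|\xi_i|\le b$. Let $q\ge2$, let $p\ge q\vee\log M$ be an integer, and let $V$ be centered with $\|V-\sum_i\xi_i\|_q\le qb$. Then $V$ can be coupled with $Y\sim\mathcal N(0,\operatorname{Cov}V)$ so that*

$$\Big\|\max_{f\in\mathcal F}|f(V)-f(Y)|\Big\|_q\le Cbp^4$$

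*for every set $\mathcal F$ of at most $e^p$ functions of the following two types:*

1. *$f\in C^3$ with $c_j(f)\le(b\sqrt M)^{1-j}$ for $j=1,2,3$;*
2. *$f(x)=|Ax|$ for a contraction $A$.*

*The constant $C$ is absolute.*

*Proof.* **Reduction.** Scale so that $b=\frac14$. We construct a centered $U$ with $\|V-U\|_q\le Cq$, and couple it with $Z\sim\mathcal N(0,\operatorname{Cov}U)$ so that

$$\|f(U)-f(Z)\|_p\le Cp^4 \tag{5.3}$$

for each $f$ of either type. This suffices. Let $(Z,Y)$ be Gaussian with the covariance of $(U,V)$, so that $\|Y-Z\|_q\le Cq^{3/2}$, and glue the couplings. Every $f$ is 1-Lipschitz, and a maximum over $e^p$ variables costs a factor $e$ in $L_p$.

Conditioning on fine finite partitions of the ranges of the $\eta_i$ changes $\sum_i\xi_i$ arbitrarily little in $L_q$. We may therefore assume that each $\eta_i$ takes finitely many values. This also reduces the Hilbert space case to finite dimension.

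**Martingale embedding.** We first condition on alternate variables, as in Berkes et al. (2014). Set $\xi_0=\xi_{M+1}=0$ and let $\eta_{M+1}$ be constant. For $0\le i\le M$ define

$$\omega_i=\begin{cases}\mathbb E[\xi_i+\xi_{i+1}\mid\eta_i],&i\text{ even},\\ \xi_i+\xi_{i+1}-\mathbb E[\xi_i+\xi_{i+1}\mid\eta_{i-1},\eta_{i+1}],&i\text{ odd}.\end{cases}$$

Then $\sum\omega_i=\sum\xi_i$ and $|\omega_i|\le1$. The even $\omega_i$ are independent and centered. Given the even $\eta_i$, so are the odd $\omega_i$.

A centered vector $\omega$ with finitely many values and $|\omega|\le1$ can be represented as $\int_0^\infty u_s\,dW_s$ with a scalar Brownian motion $W$, by the method of Dubins (1968). Reveal $\omega$ through finitely many binary questions. Each answer moves the conditional mean to one of two points on a line through its current position. Run $W$ along this line until it hits one of them. We start this procedure after an independent exponential delay of mean one.

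The integrand is right-continuous with finitely many jumps. It has norm one while the procedure runs and is zero otherwise. The integral stays in the unit ball. After the start, the conditional mean of the remaining running time equals the conditional variance of $\omega$, which is at most one. Hence the end time $\tau$ satisfies $P(\tau>s)\le Ce^{-s/C}$. Because of the delay, $s\mapsto e^s\,\mathbb Eu_su_s^T$ is nondecreasing.

Let $\zeta_i$ be independent triples consisting of a Brownian motion, a delay and a uniform variable. For even $i$, use $\zeta_i$ to embed $\omega_i$ and then to draw $\eta_i$ given $\omega_i$. For odd $i$, use $\zeta_i$ to embed the conditional law of $\omega_i$ given $\eta_{i\pm1}$. The integrand $u^i$ and the martingale $U^i_s=\int_0^su^i\,dW^i$ are functions of $(\zeta_{i-1},\zeta_i,\zeta_{i+1})$. Thus the $U^i$ are locally dependent and orthogonal, and $\sum_iU^i_\infty$ has the law of $\sum_i\xi_i$. By gluing, we identify these two sums.

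Choose an integer $T\le Cp$ with $\sum_iP(\tau_i>T-1)\le1$. Run the even martingales on $[0,T]$ and then the odd ones on $[0,T]$. Discretize with step $h$, where $1/h$ is an integer, freezing the integrands at left endpoints. This gives a martingale $U_0=0,U_1,\dots,U_{2T/h}=:U$. The increment $U_{k+1}-U_k$ is conditionally $\mathcal N(0,hH_k)$, where

$$H_k=\sum_iu_s^i(u_s^i)^T.$$

The sum is over the current parity and $s$ is the current time within that stage.

As $h\to0$, the discretized martingales converge to the $U^i$ uniformly on the grid, in every $L_r$. We take $h$ sufficiently small, depending on everything except $f$. Then (5.1) gives $\|V-U\|_q\le Cq$, $\mathbb E|U|^2\le CM$ and, for every contraction $A$,

$$\|AU_k\|_{4p}\le C(\sqrt p\,v_A+p),\qquad v_A=\|AU\|_2. \tag{5.4}$$

Put $N_k=h\sum_{j\ge k}\mathbb EH_j$ and $E_k=H_k-\mathbb EH_k$, so that $N_0=\operatorname{Cov}U$. For every $k$,

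$$\mathbb EH_k\preceq2N_k\quad\text{or}\quad\operatorname{tr}\mathbb EH_k\le1. \tag{5.5}$$

The first alternative holds for $s\le T-1$, by the monotonicity that the delay provides. The second holds for $s>T-1$, by the choice of $T$.

Define $K_k$ and $\delta_k$ by

$$K_k(N_k+I)+(N_k+I)K_k=E_k,\qquad\delta_k=\|K_k(N_k+I)^{1/2}\|. \tag{5.6}$$

Let $\rho$ be as in Lemma 5.3 for the pair $(N_k,E_k)$. Lemma 5.2 and (5.5) give $\|\rho(\lambda)\|_{4p}\le C(\sqrt{p/\lambda}+p/\lambda)$ for $\lambda\ge1$. Also $\rho(\lambda)\le(M+1)/\lambda$. Splitting the integral in Lemma 5.3(a) at $(M+1)^2$ yields

$$\|\delta_k\|_{4p}\le Cp^{3/2}. \tag{5.7}$$

Both $\|K_k\|$ and $\|K_kN_k^{1/2}\|$ are at most $\delta_k$.

**The interpolating chain.** Let $G_k\sim\mathcal N(0,N_k)$ be independent of the $\zeta_i$, and put $\theta_k=(U_k,H_k)$ and $Z_k=U_k+G_k$. Then $Z_0\sim\mathcal N(0,\operatorname{Cov}U)$, while $Z_{2T/h}$ has the law of $U$. Given $\theta_k$, the vector $Z_{k+1}$ has law $\mathcal N(U_k,N_k+hE_k)$.

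With further independent standard Gaussian vectors $g_k,g_k'$, define

$$Z_k'=Z_k+hK_kG_k+e_k,\qquad e_k=\big(2h(K_k)_+\big)^{1/2}g_k,$$

$$Z_k''=Z_{k+1}+e_k',\qquad e_k'=\big(2h(K_k)_-+h^2K_kN_kK_k\big)^{1/2}g_k'.$$

Given $\theta_k$, both vectors are Gaussian with mean $U_k$. Their covariances agree, because (5.6) gives, with the index omitted,

$$(I+hK)N(I+hK)+2hK_+=N+hE+2hK_-+h^2KNK.$$

Hence $(\theta_k,Z_k')$ and $(\theta_k,Z_k'')$ have the same law. We identify them and form, on a new probability space, the Markov chain

$$\dots,\ Z_k,\ (\theta_k,G_k),\ (\theta_k,G_k,g_k),\ (\theta_k,Z_k'),\ (\theta_k,Z_{k+1},g_k'),\ (\theta_k,Z_{k+1}),\ Z_{k+1},\ \dots$$

in which each consecutive pair has the joint law just described. Its endpoints are the desired coupling $(Z,U)$. The variables $\theta_k$ are drawn afresh at each step and no longer come from one martingale path. By the Markov property in both directions, $g_k$ is independent of all earlier states and $g_k'$ is independent of all later states.

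**Change of a function along the chain.** Let $f\in C^3$ have $c_2(f),c_3(f)<\infty$, and put

$$\mathcal L_kf=\langle\nabla f(Z_k),K_kG_k\rangle+\operatorname{tr}(K_k\nabla^2f(Z_k)).$$

Expand $f(Z_k')$ to second order around $Z_k$ and around $Z_{k+1}$, subtract, and sum over $k$. This gives

$$f(U)-f(Z)=\sum_k\langle\nabla f(Z_k),e_k\rangle-\sum_k\langle\nabla f(Z_{k+1}),e_k'\rangle+h\sum_k\mathcal L_kf+\mathrm{Rem}.$$

The remainder has two parts. The centered quadratic terms in $e_k$ and $e_k'$ are forward and backward martingale differences of order $h$. All other terms are of order $h^{3/2}$ per step, since $K_k$ and $N_k$ are bounded uniformly in $h$ and $Z_{k+1}-Z_k$ is of order $\sqrt h$. Thus $\|\mathrm{Rem}\|_{2p}=O(\sqrt h)\,(c_2(f)+c_3(f))$. The implied constant may depend on the dimension, $M$ and $p$, but not on $f$ or $h$. For small $h$, therefore, $\|\mathrm{Rem}\|_{2p}\le c_2(f)+c_3(f)$ and $h\delta_k\le1$.

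The first sum is a forward martingale and the second a backward martingale. Real martingale differences satisfy $\|\sum D_k\|_r^2\le(r-1)\sum\|D_k\|_r^2$ for $r\ge2$ (Rio, 2009). The conditional covariances of $e_k$ and $e_k'$ have norm at most $3h\delta_k$. With (5.7) and $T\le Cp$, we obtain

$$\|f(U)-f(Z)\|_{2p}\le Cp^3\max_k\|\nabla f(Z_k)\|_{4p}+Cp\max_k\|\mathcal L_kf\|_{2p}+c_2(f)+c_3(f). \tag{5.8}$$

Each norm on the right involves only one $k$, so it can be computed on the original probability space. By (5.6),

$$\mathcal L_kf=\Big[\langle\nabla f(Z_k),K_kG_k\rangle-\operatorname{tr}(\nabla^2f(Z_k)K_kN_k)\Big]+\tfrac12\operatorname{tr}(\nabla^2f(Z_k)E_k). \tag{5.9}$$

**Smooth functions.** Let $f$ be of the first type. Condition on $\theta_k$ and write $G_k=N_k^{1/2}g$. The bracket in (5.9) is the expression of Lemma 5.4 for

$$F(g)=N_k^{1/2}K_k\nabla f(U_k+N_k^{1/2}g).$$

Here $|F|\le\delta_k$ and $\|\nabla F\|_F\le\delta_kc_2(f)(\operatorname{tr}N_k)^{1/2}\le C\delta_k$. So the bracket has $L_{2p}$ norm at most $Cp^{5/2}$.

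In the last term of (5.9), replace the discretized martingales inside $\nabla^2f$ by the $U^i$. For small $h$ this costs at most one. Condition on $G_k$. The trace is a sum of the terms

$$\phi_i=\operatorname{tr}\big(\nabla^2f(Z_k)\,[u^i_s(u^i_s)^T-\mathbb Eu^i_s(u^i_s)^T]\big),$$

where the matrix in square brackets has trace norm at most two.

Consider one residue class modulo 3. Regard each triple $(\zeta_{i-1},\zeta_i,\zeta_{i+1})$ as one variable, and condition on any $\zeta_j$ outside these triples. Changing a triple moves $Z_k$ by at most a constant. Let $\mathbb E_i$ integrate over the $i$th triple. The matrix in square brackets is centered and depends only on that triple, so $|\mathbb E_i\phi_i|\le Cc_3(f)\le C/M$. Lemma 5.5 applies to $\phi_i-\mathbb E_i\phi_i$ with $r=C/\sqrt M$ and $s=C/M$.

Hence the trace term has $L_{2p}$ norm at most $Cp^2$, and (5.8) gives (5.3).

**Norms.** For $f(x)=\langle w,x\rangle$ with $|w|\le1$, (5.2) and (5.7) give $\|\mathcal L_kf\|_{2p}\le Cp^2$. So the bound in (5.8) is $Cp^3$. Summing squares, every contraction $A_1$ of rank at most $4p$ satisfies $\|A_1(U-Z)\|_p\le Cp^4$.

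Now let $f(x)=|Ax|^2$ and $Q=A^TA$. By (5.2) and (5.4), $\|\nabla f(Z_k)\|_{4p}\le Cp(v_A+1)$. Formula (5.9) reads

$$\mathcal L_kf=2\langle QU_k,K_kG_k\rangle+2\big(G_k^TQK_kG_k-\operatorname{tr}QK_kN_k\big)+\operatorname{tr}QE_k.$$

Given $\theta_k$, the first two terms have $L_{2p}$ norms at most $C\sqrt p\,\delta_k|AU_k|$ and $Cp\,\delta_kv_A$. Here we used (5.2) and $\|N_k^{1/2}Q\|_F\le v_A$. The third term is the centered sum of the variables $|Au^i_s|^2\in[0,1]$, whose means add up to at most $2v_A^2+1$ by (5.5). By (5.1), its norm is at most $Cp(v_A+1)$.

Altogether $\|\mathcal L_kf\|_{2p}\le Cp^3(v_A+1)$, and (5.8) gives

$$\big\|\,|AU|^2-|AZ|^2\big\|_{2p}\le Cp^4(v_A+1)$$

for every contraction $A$. Lemma 5.6 with $R=0$ and $\gamma=Cp^4$ proves (5.3) for the second type. ∎

### 5.3 Gaussian approximation for independent random vectors

*Proof of Theorem 2.1.* Round $p$ up and apply Proposition 5.7 with $\xi_t=X_t$, $V=\sqrt nS_n$, $b=B$ and $q=p$. The function $z\mapsto\sqrt nf(z/\sqrt n)$, divided by $c_1(f)+Bc_2(f)+B^2c_3(f)$, is of the first type. ∎

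*Proof of Theorem 2.2.* The vector $V=\Phi(X)$ is a sum of independent vectors of norms $\sqrt J|X_t|$. By Lemma 5.1 with $r=q$, Proposition 5.7 applies with $b=C\sqrt J(\sum_t\mathbb E|X_t|^q)^{1/q}$ and $p=\lceil q+L\rceil$. A Gaussian vector with the covariance of $\Phi(X)$ lies in the range of $\Phi$. It therefore equals $\Phi(Y)$ for a Gaussian sequence $(Y_t)$ with the covariances of $(X_t)$. Conclude with (2.1). ∎

*Proof of Proposition 2.3.* Let $X_t$ have uniform direction and independent length $\sqrt d\,r_t$. Here $r_t=n^{1/q}$ with probability $1/n$. Otherwise $r_t$ equals the constant in $[0,1]$ that makes $\mathbb Er_t^2=1$. Then $\mathbb Er_t^q\le2$, and some $|X_t|$ equals $\sqrt d\,n^{1/q}$ with probability at least $1-e^{-1}$. By Gaussian concentration, $\max_t|Y_t|\le\sqrt d+2\sqrt{\log n}$ with probability at least $1-1/n$. Take $l=k+1$ in (1.2). ∎

### 5.4 Blocking

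From now on, constants may depend on $q$ and $\beta$. Let $m,M,I_i$ be as in Section 4. The definition of $m$ gives $m\le2n$ and

$$n\le m^{q/2},\qquad n\le m^{2\beta-1},\qquad\sqrt{m/n}\le2n^{-\chi}. \tag{5.10}$$

Put $\eta_i=(\epsilon_t)_{(i-1)m<t\le im}$ and $V_i=\Phi(X1_{I_i})$. The next proof uses the memory decomposition of Liu et al. (2013) and truncates each dyadic layer separately, as Li and Wu (2026) also do.

**Proposition 5.8.** *Assume (A.1), and let $b=C\Theta\sqrt m\log^{3/2}n$ with $C$ large enough. There are centered functions $\xi_i$ of $(\eta_{i-1},\eta_i)$ such that*

$$|\xi_i|\le b,\qquad\Big\|\sum_i(V_i-\xi_i)\Big\|_q\le b,\qquad\sum_i\mathbb E|V_i-\xi_i|^2\le b^2.$$

*Proof.* We prove the second bound with arbitrary signs attached to the blocks. The third then follows by averaging over the signs.

Let $X_{t,j}=\mathbb E[X_t\mid\epsilon_t,\dots,\epsilon_{t-j+1}]$, with $X_{t,0}=0$ and $X_{t,\infty}=X_t$. For fixed $j$, the vectors $X_{t,j+1}-X_{t,j}$ are martingale differences in reversed time, with $L_q$ norm at most $\Theta(j\vee1)^{-\beta}$. Apply Burkholder's inequality to each component of $\Phi$, sum over $j$, and add the squared norms of the components. For every interval $I$, all $j<j'\le\infty$ and all signs $s_t$, this gives

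$$\Big\|\Phi\big((s_t(X_{t,j'}-X_{t,j})1_{\{t\in I\}})_t\big)\Big\|_q\le C\Theta\sqrt{J|I|}\,(j\vee1)^{1-\beta}. \tag{5.11}$$

By (5.10), replacing $X_t$ with $X_{t,m}$ therefore costs at most $C\Theta\sqrt{Jm}$.

For $r=1,2,4,\dots,m$ and each interval $I=((k-1)r,kr]\cap[1,n]$, put

$$\zeta_{r,I}=\Phi\big(((X_{t,r}-X_{t,\lfloor r/2\rfloor})1_{\{t\in I\}})_t\big).$$

For fixed $r$ these vectors are locally dependent, and there are at most $3n/r$ of them. By (5.11),

$$\Big(\sum_I\mathbb E|\zeta_{r,I}|^q\Big)^{1/q}\le\tau_r:=C\Theta\sqrt J\,n^{1/q}r^{3/2-\beta-1/q}.$$

We claim that $\sum_r\tau_r\le C\Theta\sqrt{Jm}$. If the exponent of $r$ is negative, this follows from $n^{1/q}\le\sqrt m$. Otherwise $n\le m^{2\beta-1}$ gives $\tau_r\le C\Theta\sqrt J\,m^{1/2-(\beta-1)(1-2/q)}$, and there are only $1+\log_2m$ terms.

Truncate each $\zeta_{r,I}$ at $\tau_r$ by Lemma 5.1. The total cost is at most $C\Theta\sqrt{Jm}$. Let $\xi_i'=\sum_r\sum_{I\subset I_i}\bar\zeta_{r,I}$, a centered function of $(\eta_{i-1},\eta_i)$. For $p=q\vee\log n$, (5.1) and (5.11) yield

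$$\|\xi_i'\|_p\le C\sum_r\big(\sqrt p\,\Theta\sqrt{Jm}\,r^{1-\beta}+p\tau_r\big)\le Cp\,\Theta\sqrt{Jm}.$$

Since $M^{1/p}\le e$, a second application of Lemma 5.1, now with exponent $p$, turns the $\xi_i'$ into the required $\xi_i$. ∎

### 5.5 Gaussian approximation for time series (Theorem 3.1)

*Proof of Theorem 3.1.* Apply Proposition 5.7 to $V=\Phi(X)$, with the $\xi_i$ and $b$ of Proposition 5.8 and $p=\lceil q+L\rceil$. Recover $(Y_t)$ as in the proof of Theorem 2.2. By (2.1) and (5.10), the error for norms is at most $C\sqrt{J/n}\,bp^4\le C\Theta L^6n^{-\chi}$.

For (3.2), let $F_a(z)=\sqrt n\,f_a(2\sqrt{J/n}\,A_az)$. Then $c_j(F_a)\le CJ^{j/2}(\Theta\sqrt n)^{1-j}$, while $b\sqrt M\le C\Theta\sqrt n\,L^{3/2}$. So $F_a/(CL^{9/2})$ is of the first type. The error is at most $Cn^{-1/2}L^{9/2}bp^4\le C\Theta L^{10}n^{-\chi}$. ∎

### 5.6 Covariance estimation

*Proof of Theorem 4.1.* Take the $\xi_i$ of Proposition 5.8 and scale so that $b=1$. Put $\Sigma=\operatorname{Cov}(\sum_i\xi_i)$, $W_\lambda=(\Sigma+\lambda I)^{-1/2}$ and $p=\lceil2L\rceil$. Below, $A$ ranges over the contractions $A_2$ that Lemma 5.6 associates with $A_a,\Sigma,p$ for $a\in\mathcal A$, and $v^2=\operatorname{tr}A\Sigma A^T$.

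**Concentration.** Let $\Xi$ and $\hat\Xi$ have columns $\xi_i$ and $\hat\xi_i$. Let $\Omega_{ij}=1_{\{|i-j|\le1\}}$, so that $\|\Omega\|\le3$ and $\hat\Sigma=\hat\Xi\Omega\hat\Xi^T$. Centering by $\bar X$ costs

$$\sum_i\mathbb E|\hat\xi_i-V_i|^2\le Jmn\,\mathbb E|\bar X|^2\le CJm\Theta^2\le C.$$

Hence $\|\hat\Xi-\Xi\|_F\le Cx$ with probability at least $1-x^{-2}$.

Assumption (A.2) gives $\sum_i\operatorname{Cov}V_i\preceq\kappa\operatorname{Cov}\Phi(X)$. With Proposition 5.8, this implies

$$\sum_i\operatorname{Cov}\xi_i\preceq C(\Sigma+P)\quad\text{for some }P\succeq0\text{ with }\operatorname{tr}P\le2. \tag{5.12}$$

The matrix $\bar\Sigma=\Xi\Omega\Xi^T$ has mean $\Sigma$. With $\xi_0=\xi_{M+1}=0$,

$$\bar\Sigma=\sum_{i=0}^M(\xi_i+\xi_{i+1})(\xi_i+\xi_{i+1})^T-\sum_{i=1}^M\xi_i\xi_i^T,$$

and both sums are locally dependent. Apply Lemma 5.2 to them after multiplying by $W_\lambda$ on both sides, and apply (5.1) to the traces. By (5.12), Markov's inequality and a union bound, with probability at least $1-1/n$,

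$$\|W_\lambda(\bar\Sigma-\Sigma)W_\lambda\|\le C\sqrt{p/\lambda}\quad(\lambda\ge p),\qquad\|W_p\Xi\|\le C,$$

$$|\operatorname{tr}A(\bar\Sigma-\Sigma)A^T|\le C(\sqrt p\,v+p),\qquad\|A\Xi\|_F\le C(v+\sqrt p)\quad\text{for all }A.$$

The first bound needs checking only on a dyadic grid up to $n^2$. Indeed, its left side decreases in $\lambda$ and is at most $6n/\lambda$.

Fix data in both events and put $\gamma=Cx\sqrt p$ with $C$ large. Let $\rho(\lambda)=\|W_\lambda(\hat\Sigma-\Sigma)W_\lambda\|$. Expanding $\hat\Xi=\Xi+(\hat\Xi-\Xi)$ gives

$$\rho(\lambda)\le\frac\gamma{2\sqrt\lambda}\wedge\frac{Cn\gamma^2}\lambda\quad(\lambda\ge\gamma^2),\qquad\hat\Xi\hat\Xi^T\preceq C(\Sigma+\gamma^2I)\preceq2C(\hat\Sigma+\gamma^2I), \tag{5.13}$$

$$|\operatorname{tr}A(\hat\Sigma-\Sigma)A^T|\le C\gamma(v+\gamma),\qquad\|A\hat\Xi\|_F\le C(v+\gamma). \tag{5.14}$$

Let $\Delta=\hat\Sigma_+^{1/2}-\Sigma^{1/2}$. By Lemma 5.3(b), $\|\Delta\|+\|\hat\Sigma_-\|^{1/2}\le\delta:=C\gamma\log n$.

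**Comparison of the quadratic forms.** Write $\hat\Sigma_+^{1/2}=F_0+F_1$, where $F_0$ and $F_1$ correspond to the eigenvalues of $\hat\Sigma$ in $(0,\gamma^2]$ and $(\gamma^2,\infty)$. For any function $\psi\ge0$ that vanishes on $(-\infty,0]$, (5.13) gives

$$\hat\Sigma\psi(\hat\Sigma)\hat\Sigma=\hat\Xi\Omega\big(\hat\Xi^T\psi(\hat\Sigma)\hat\Xi\big)\Omega\hat\Xi^T\preceq C\sup_{y>0}\{(y+\gamma^2)\psi(y)\}\;\hat\Xi\hat\Xi^T.$$

The choices $\psi(y)=y^{-1}1_{\{y>\gamma^2\}}$ and $\psi=1_{(0,\gamma^2]}$ yield $F_1^2\preceq C\hat\Xi\hat\Xi^T$ and $F_0^4\preceq C\gamma^2\hat\Xi\hat\Xi^T$.

Put $\Delta_1=F_1-\Sigma^{1/2}$. Then $\|\Delta_1\|\le\delta+\gamma$ and $\Delta^2\preceq2\Delta_1^2+2F_0^2$. Using (5.14),

$$\|A\Delta^2A^T\|_F\le2\|\Delta_1\|\,\|A\Delta_1\|_F+2\|AF_0^2\|_F\le C\delta(v+\gamma).$$

With $Q=A^TA$, it follows that

$$\big\|\hat\Sigma_+^{1/2}Q\hat\Sigma_+^{1/2}-\Sigma^{1/2}Q\Sigma^{1/2}\big\|_F\le2\delta v+\|A\Delta^2A^T\|_F\le C\delta(v+\gamma).$$

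Couple $Y^*=\hat\Sigma_+^{1/2}g$ and $Z=\Sigma^{1/2}g$ through one standard Gaussian vector $g$. The variable $D=|AY^*|^2-\operatorname{tr}A\hat\Sigma_-A^T-|AZ|^2$ has conditional mean $\operatorname{tr}A(\hat\Sigma-\Sigma)A^T$. By (5.2) and (5.14), its conditional $L_{2p}$ norm is at most $Cp\delta(v+\gamma)$. For a contraction $A_1$ of rank at most $4p$,

$$\|A_1\Delta g\|_p+(\operatorname{tr}A_1\hat\Sigma_-A_1^T)^{1/2}\le Cp\delta.$$

So Lemma 5.6 applies conditionally, with $R=\hat\Sigma_-$ and with $Cp\delta$ in place of its $\gamma$.

Undo the scaling and take the maximum over $a$. Then $\hat\mu$ is within $W_1$ distance $C\sqrt{J/n}\,bp\delta\le Cx\Theta L^5n^{-\chi}$ of the law of $(2\sqrt{J/n}\,|A_aZ|)_a$. By Proposition 5.8, $Z$ can be coupled within $L_2$ distance $b$ with a Gaussian vector of covariance $\operatorname{Cov}\Phi(X)$. Now (3.1) completes the proof. ∎

*Proof of Theorem 4.2.* By the two-point argument, it suffices to find two models at total variation distance at most $\frac34$ whose laws $\mu$ are $c\Theta n^{-\chi}$ apart in $W_1$. We give one pair for each term in $\chi$. Only the first coordinate of $X_t$ is nonzero.

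First compare $X_t=0$ with iid $X_t$ equal to $\pm\frac12\Theta n^{1/q}$ with probability $1/(2n)$ each, and zero otherwise. The total variation distance is $1-(1-1/n)^n\le\frac34$. The means of the 1-Lipschitz statistic $\max_k|S_k-S_{k-1}|$ differ by at least $c\Theta n^{1/q-1/2}$.

Next let $e_t$ be iid standard normal, $r=\lceil n^{1/(2\beta-1)}\rceil\le n$ and $w=\varepsilon r^{-\beta}$. Compare

$$X_t=c\Theta e_t\qquad\text{with}\qquad X_t=c\Theta\Big(e_t+w\sum_{j=1}^re_{t-j}\Big).$$

For small $c$, both satisfy (A.1). For small $\varepsilon$, both satisfy (A.2), since the transfer function is within $wr\le\varepsilon$ of one. After division by $c^2\Theta^2$, the two covariance matrices are $I$ and $I+E$ with

$$\|E\|_F^2\le Cnrw^2\le C\varepsilon^2.$$

By Pinsker's inequality, the total variation distance is at most $\frac34$ for small $\varepsilon$. The variances of $S_n$ differ by at least $c'\Theta^2wr$. So the means of $|S_n|$ differ by at least $c''\Theta n^{-(\beta-1)/(2\beta-1)}$. ∎

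*Proof of Proposition 4.3.* By Theorem 4.1, $W_1(\hat\mu,\mu)\le\nu_n\tau_n$ with probability tending to one. Let $t_\alpha=\inf\{x:P(T_n>x)\le\alpha\}$. On this event, Markov's inequality gives

$$t_{\alpha'+\nu_n}-\tau_n\le\hat t_{\alpha'}\le t_{\alpha'-\nu_n}+\tau_n\qquad\text{for all }\alpha'\in(\nu_n,1-\nu_n).$$

The choice $\alpha'=\alpha-\nu_n$ proves the first claim. The choice $\alpha'=\alpha$ gives

$$|P(T_n>\hat t_\alpha)-\alpha|\le\nu_n+\sup_xP(|T_n-x|\le\tau_n)+o(1),$$

which proves the second. ∎
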